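\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\lis}{\operatorname{lis}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\nw}{\mathrm{nw}}
\newcommand{\se}{\mathrm{se}}
\newcommand{\nE}{\mathrm{ne}}

\begin{document}
\begin{center}
{\large\bf Wilf Equivalence for Monotone and Two-Layered Patterns,\\ and the Chebyshev Class of $321$-Avoiding Permutations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Permutations that avoid a pattern of length three and a second pattern of length $k$ are often counted by a quotient of Chebyshev polynomials that depends only on $k$. We extend this phenomenon to monotone patterns of every length, and we determine exactly when it occurs for the pattern $321$.

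First, we construct a Robinson--Schensted correspondence for the permutations avoiding an arbitrary layered pattern with two layers. It shows that the distribution of the longest increasing subsequence on such a class depends only on the length of the pattern. As a consequence, we obtain the complete Wilf classification of all pairs consisting of an increasing pattern and a two-layered pattern, together with a closed formula for each class and a limit law. Second, we prove that $(321,\pi)$ has the Chebyshev generating function if and only if the inversion matrix of $\pi$ is a hexagon. There are about $k^3/24$ such patterns of length $k$, and every other pattern has a lexicographically smaller counting sequence. With a theorem of Albert and Bouvel, this determines the Chebyshev Wilf class among all pairs in which one pattern has length three.

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $S_n$ be the set of permutations of $[n]$. A permutation \emph{contains} a pattern $\pi$ if one of its subsequences is order-isomorphic to $\pi$, and it \emph{avoids} $\pi$ otherwise. The permutations in $S_n$ avoiding all patterns in $\mathcal P$ form the set $\Av_n(\mathcal P)$, whose size is $s_n(\mathcal P)$. Sets of patterns with the same sequence $s_n$ are \emph{Wilf-equivalent}.

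Put $I_k=12\cdots k$ and $J_k=k\cdots21$. The \emph{direct sum} $\alpha\oplus\beta$ is $\alpha$ followed by a copy of $\beta$ on larger values. The patterns $J_a\oplus J_b$ with $a,b\ge1$ are called \emph{two-layered}; for example, $J_2\oplus J_2=2143$. We write $\lis(\sigma)$ for the length of a longest increasing subsequence of $\sigma$.

Cao, Kitaev and Wu \cite{CKW} recently classified the pairs $(\tau,P_{\ell,x})$ up to Wilf equivalence. Here $\tau\in S_3$, and the flat partially ordered pattern (POP) $P_{\ell,x}$ stands for all patterns of length $\ell$ whose $x$-th entry is $1$. One of their classes cont:ains $(321,P_{\ell,\ell})$ and $(231,P_{\ell,\ell})$. Since $23\cdots\ell1$ is the only $321$-avoiding pattern of length $\ell$ that ends in $1$, this class is part of a much-studied Wilf class. Define
\[
R_1(t)=1,\qquad R_k(t)=\frac1{1-tR_{k-1}(t)}.
\]
The series $R_k$ counts Dyck paths of height less than $k$, and it is expressible as a quotient of Chebyshev polynomials. We say that a pair of patterns with generating function $R_k$ lies in the \emph{Chebyshev class}.

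Chow and West \cite{CW} found three families in this class, among them $(321,23\cdots k1)$, and Krattenthaler \cite{Kr01} explained them with Dyck paths. Mansour and Vainshtein \cite{MV} added the pairs $(123,J_a\oplus J_b)$ with $a+b=k$. Albert and Bouvel \cite{AB} determined all $\pi\in\Av_k(231)$ for which $(231,\pi)$ has generating function $R_k$. These patterns form their \emph{main cohort} and are counted by the Motzkin numbers. Two questions remain. Is length three essential to the phenomenon? And what is the counterpart of the main cohort for $321$? We answer both.

Let $P$ be a standard Young tableau with at most $d$ rows, and let $\lambda^{(m)}$ be the shape formed by its entries $1,\dots,m$. The \emph{width} of $P$ is
\[
\wid(P)=\max_m\bigl(\lambda^{(m)}_1-\lambda^{(m)}_d\bigr).
\]
Tableaux of width at most $L$ are known as \emph{cylindric} standard tableaux.

\begin{thm}\label{thm-A}
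Let $a,b\ge1$ and $d=a+b-1\ge2$. There is a bijection $\sigma\mapsto(P,Q)$ from $\Av_n(J_a\oplus J_b)$ onto the pairs of standard Young tableaux of a common shape with $n$ boxes and at most $d$ rows, such that
\[
\lis(\sigma)=\max\{\wid(P),\wid(Q)\}\qquad\text{and}\qquad\sigma^{-1}\mapsto(Q,P).
\]
\end{thm}

\begin{thm}\label{thm-B}
Let $a,b,L\ge1$ and $d=a+b-1\ge2$. Then $s_n(I_{L+1},J_a\oplus J_b)$ equals
\begin{equation}\label{eq-formula}
c_n(d,L)=\sum_{S}\Bigl|\sum_{z\in S}z\Bigr|^{2n}\prod_{z\in S,\ z'\notin S}\frac1{|z-z'|},
\end{equation}
where $S$ runs over the $d$-element subsets of the set of $(d+L)$-th roots of unity, and $z'$ runs over the remaining roots. Two such pairs, with parameters $d,L\ge2$ and $d',L'\ge2$, are Wilf-equivalent if and only if $\{d,L\}=\{d',L'\}$.
\end{thm}

Several known results are special cases. The case $L=2$ is the theorem of \cite{MV}, and the case $d=L=3$ is due to Kremer and Shiu \cite{KS}. Forgetting $\lis$ in Theorem~\ref{thm-A} gives the Wilf equivalence of $J_a\oplus J_b$ and $J_{a+b}$, due to Backelin, West and Xin \cite{BWX}, and its version for involutions, due to Bousquet-M\'elou and Steingr\'imsson \cite{BMS}.

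The closest earlier work is that of Dobner \cite{Dob}, who treated $b=1$ by a bijection with pairs of cylindric tableaux. The cylindric local rule that we use comes from that work and from Neyman \cite{Ney} and Elizalde \cite{Eli}. The new step is to run two ordinary growth diagrams from opposite corners of the permutation, and to merge them into one cylindric diagram along a path that depends on the permutation.

For the second question, let $u,v\ge1$ and $j,j'\ge0$ satisfy $j+j'<\min\{u,v\}$. Let $H(u,v;j,j')\in S_{u+v}$ be the permutation that has, for each $i\in[u]$,
\[
\text{the value }\ i+\min\{v,\,v-j+i-1\}\quad\text{in position }\ i+\max\{0,\,i-u+j'\},
\]
and whose other entries increase. We call these patterns \emph{hexagonal}. The name refers to the inversion matrix, defined in Section~\ref{S2}: it is a $u\times v$ rectangle of ones from which triangles of sides $j$ and $j'$ have been removed at the top right and the bottom left. For example,
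\[
H(2,2;0,0)=3412,\qquad H(2,2;1,0)=2413,\qquad H(3,3;1,1)=351624 .
\]

\begin{thm}\label{thm-C}
Let $k\ge3$ and $\pi\in\Av_k(321)$. Then $\sum_ns_n(321,\pi)t^n=R_k(t)$ if and only if $\pi$ is hexagonal. For every other $\pi$, the two series first differ at $n=k+1$ or $n=k+2$, and there $s_n(321,\pi)$ is the smaller coefficient.
\end{thm}

The number of hexagonal patterns of length $k$ is $\sum_{s<\lfloor k/2\rfloor}(s+1)(k-1-2s)\sim k^3/24$. Those with $j=j'=0$ are, after reversal, the $k-1$ patterns of \cite{MV}. Table~\ref{tab} collects the results.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|>{\centering\arraybackslash}m{8.2cm}|c|}
\hline
\textbf{Enumeration}&\textbf{Wilf-equivalent pairs}&\textbf{Ref.}\\\hline
$c_n(d,L)$&$(I_{L+1},J_a\oplus J_b)$ with $a+b=d+1$, and\par $(I_{d+1},J_a\oplus J_b)$ with $a+b=L+1$&Theorem~\ref{thm-B}\\\hline
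$R_k(t)$&$(321,\pi)$ with $\pi$ hexagonal of length $k$&Theorem~\ref{thm-C}\\\hline
$R_k(t)$&$(231,\pi)$ with $\pi$ in the main cohort of length $k$&\cite{AB}\\\hline
\end{tabular}
\caption{Up to symmetry, the last two rows list all pairs $(\tau,\pi)$ with $\tau\in S_3$ and generating function $R_k$.}
\label{tab}
\end{table}

The table also settles the question for POPs. If $P$ is a POP of length $k$ and $(\tau,P)$ has generating function $R_k$, then the coefficient of $t^k$ shows that $P$ stands for exactly one $\tau$-avoiding pattern, so $P$ may be replaced by that pattern.

We do not classify the pairs $(\tau,\pi)$ with $\tau\in S_3$ outside the Chebyshev class. In particular, the conjectural classification for $\tau=231$ in \cite{AB} is not resolved here. Nor do we claim that the inequality in Theorem~\ref{thm-C} persists for all $n$.

Section~\ref{S2} contains the bijections, which prove Theorem~\ref{thm-A} and the ``if'' part of Theorem~\ref{thm-C}. Section~\ref{S3} rules out all non-hexagonal patterns. In Section~\ref{S4} we prove Theorem~\ref{thm-B} and find the limiting distribution of $\lis$.

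\section{Bijections establishing the Wilf equivalences}\label{S2}

We start with Theorem~\ref{thm-A}. Fix $n$, $a$ and $b$, with $d=a+b-1\ge2$. A \emph{point} is a lattice point of the square $[0,n]^2$, and points are compared coordinatewise. A \emph{cell} is one of the $n^2$ unit squares, and its corners are denoted by $\sw,\nw,\se,\nE$.

A \emph{cut} is a lattice path from $(0,n)$ to $(n,0)$ with right and down steps. A \emph{valley} of a cut is a down step followed by a right step. It visits the corners $\nw,\sw,\se$ of a cell, and \emph{raising} it replaces $\sw$ by $\nE$.

\begin{lem}\label{lem-cut}
Let $\mathcal U$ be an up-closed set of points that misses the left and bottom sides of the square. Let $\mathcal D$ be a down-closed set of points that misses the top and right sides. Some cut avoids $\mathcal U\cup\mathcal D$ if and only if no cell has $\sw\in\mathcal D$ and $\nE\in\mathcal U$. In that case, exactly one of these cuts has $\nE\in\mathcal U$ at all of its valleys.
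\end{lem}

\begin{proof}
Cuts correspond to down-closed sets $Y$ of cells, namely the cells below the cut. Let $Y_0$ be the set of cells with $\sw\in\mathcal D$, and let $Y_1$ be the set of cells with $\nE\notin\mathcal U$. Both sets are down-closed.

The corner $\nE$ of a cell in $Y$ lies weakly southwest of some point of the cut. Each point of the cut off the left and bottom sides is the corner $\nE$ of a cell in $Y$. Hence the cut avoids $\mathcal U$ exactly when $Y\subseteq Y_1$. Symmetrically, it avoids $\mathcal D$ exactly when $Y\supseteq Y_0$. So such cuts exist if and only if $Y_0\subseteq Y_1$. Among them, $Y=Y_1$ is the only one to which no cell of $Y_1$ can be added.
\end{proof}

Draw $\sigma\in S_n$ by placing a dot in each cell with $\nE=(x,\sigma_x)$. For a point $z$, let $\lambda(z)$ be the Robinson--Schensted shape of the dots southwest of $z$, and let $\mu(z)$ be that of the dots northeast of $z$. By Schensted's theorem, the length of the first row and the number of rows of such a shape are the lengths of the longest increasing and decreasing subsequences. We write $e_i$ for the $i$-th unit vector, and we use the following standard facts about growth diagrams.

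\begin{lem}[Fomin \cite{Fom}; see {\cite[Section 2]{Kr06}}]\label{lem-fomin}\leavevmode
\begin{enumerate}
\item Fix a cut $\Gamma$, and consider the placements of dots below $\Gamma$ with at most one dot in each row and column. The map to $(\lambda(z))_{z\in\Gamma}$ is a bijection onto the sequences of partitions that start and end at $\emptyset$, in which a right step adds at most one box and a down step removes at most one box. A step changes the partition if and only if its column (for a right step) or its row (for a down step) contains a dot.
\item If a cell contains a dot, then $\lambda(\nE)=\lambda(\sw)+e_1$. If $\lambda(\nw)=\lambda(\sw)+e_i$ and $\lambda(\se)=\lambda(\sw)+e_{i'}$, then $\lambda(\nE)$ equals $\lambda(\sw)+e_i+e_{i'}$ for $i\ne i'$, and it equals $\lambda(\sw)+e_i+e_{i+1}$ for $i=i'$.
\end{enumerate}
\end{lem}

A half turn preserves Robinson--Schensted shapes. The lemma therefore applies also to $\mu$ and to the dots above $\Gamma$, with $\sw$ and $\nE$ exchanged.

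Call a point $z$ \emph{good} for $\sigma$ if $\lambda(z)$ has fewer than $a$ rows and $\mu(z)$ has fewer than $b$ rows. A cut is \emph{good} if all of its points are good.

\begin{lem}\label{lem-good}
A permutation avoids $J_a\oplus J_b$ if and only if it has a good cut.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the set of points where $\lambda$ has at least $a$ rows, and let $\mathcal D$ be the set where $\mu$ has at least $b$ rows. These sets satisfy the hypotheses of Lemma~\ref{lem-cut}, and $\sigma$ contains $J_a\oplus J_b$ exactly when $\mathcal U\cap\mathcal D\neq\emptyset$. Every cut has a point comparable with any given point. So if $\mathcal U\cap\mathcal D\ne\emptyset$, then no cut is good.

Conversely, if no cut is good, then some cell has $\sw\in\mathcal D$ and $\nE\in\mathcal U$. Suppose that this cell contains a dot. That dot belongs to no decreasing sequence of length two or more that lies southwest of $\nE$, or northeast of $\sw$. Hence $\sw\in\mathcal U$ if $a\ge2$, and $\nE\in\mathcal D$ if $b\ge2$. At least one of these cases applies.

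Suppose instead that the cell is empty. Choose the corner $z$ that is on the right side exactly when the dot in the cell's column is below the cell, and on the top side exactly when the dot in the cell's row is to its left. Then $\lambda(z)=\lambda(\nE)$ and $\mu(z)=\mu(\sw)$, so $z\in\mathcal U\cap\mathcal D$.
\end{proof}

Let $\Lambda=\{\nu\in\mathbb Z^d:\nu_1\ge\dots\ge\nu_d\}$. A \emph{walk} on a cut labels its points by elements of $\Lambda$ so that both ends receive $0$, each right step adds a unit vector, and each down step subtracts one. A \emph{diagram} is a labelling $\nu$ of all points that restricts to a walk on every cut and obeys the following rule in every cell. If $\nu(\nw)=\nu(\sw)+e_i$ and $\nu(\se)=\nu(\sw)+e_{i'}$, then
\begin{equation}\label{eq-rule}
\nu(\nE)=\begin{cases}\nu(\sw)+e_i+e_{i'},&i\ne i',\\ \nu(\sw)+e_i+e_{i+1},&i=i',\end{cases}
\qquad\text{where } e_{d+1}=e_1 .
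\end{equation}

\begin{lem}\label{lem-diagram}
Every walk on a cut extends to exactly one diagram. In a diagram, the maximum of $\nu_1-\nu_d$ along a cut does not depend on the cut.
\end{lem}

\begin{proof}
For $0\le L\le\infty$, put $\Lambda_L=\{\nu\in\Lambda:\nu_1-\nu_d\le L\}$. This set is closed under coordinatewise maxima and minima. Moreover, for $\nu\in\Lambda_L$ we have
\[
\nu-e_i\in\Lambda_L\iff\nu+e_{i+1}\in\Lambda_L .
\]
Indeed, both statements mean $\nu_i>\nu_{i+1}$ when $i<d$, and both mean $\nu_1-\nu_d<L$ when $i=d$.

If $\nu(\nw)\ne\nu(\se)$, the rule says that $\nu(\sw)$ and $\nu(\nE)$ are the minimum and the maximum of these two labels. If $\nu(\nw)=\nu(\se)=\nu$, it says that they are $\nu-e_i$ and $\nu+e_{i+1}$ for some $i$. So, given the labels at $\nw$ and $\se$, each of $\nu(\sw)$ and $\nu(\nE)$ determines the other, and three labels in $\Lambda_L$ force the fourth into $\Lambda_L$.

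Filling in the cells above and below the cut one at a time proves the first claim. It also shows that if one cut has all its labels in $\Lambda_L$, then so does every cut.
\end{proof}

We combine the two partitions at a good point $z$ into one vector, as is customary for rational representations of $GL_d$ \cite{Ste}:
\[
\nu^\sigma(z)=(\lambda_1,\dots,\lambda_{a-1},\,0,\,-\mu_{b-1},\dots,-\mu_1)\in\Lambda .
\]
Row $i$ of $\mu$ thus occupies coordinate $d+1-i$. Call a walk \emph{neutral} if its $a$-th coordinate is identically zero.

\begin{lem}\label{lem-walk}
Fix a cut $\Gamma$. The map $\sigma\mapsto\nu^\sigma|_\Gamma$ is a bijection from the permutations for which $\Gamma$ is good onto the neutral walks on $\Gamma$. Moreover, $\lis(\sigma)=\max_{z\in\Gamma}\bigl(\nu^\sigma_1(z)-\nu^\sigma_d(z)\bigr)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem-fomin}(1) on both sides of $\Gamma$. The two placements together form a permutation exactly when every step changes exactly one of $\lambda$ and $\mu$. In that case a right step adds a box to $\lambda$ or removes one from $\mu$, and a down step does the opposite. With the bounds on the numbers of rows, these are precisely the steps of a neutral walk.

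We have $\nu^\sigma_1-\nu^\sigma_d=\lambda_1+\mu_1\le\lis(\sigma)$ at every point of $\Gamma$. Conversely, an increasing subsequence consists of dots below $\Gamma$ followed by dots above $\Gamma$. Join the northeast corner of the last dot below (or $(0,0)$) to the southwest corner of the first dot above (or $(n,n)$) by right and up steps. This path meets $\Gamma$ in a point at which $\lambda_1+\mu_1$ is at least the length of the subsequence.
\end{proof}

The next lemma is the heart of the construction. It says that the single rule \eqref{eq-rule} governs both growth diagrams, as well as the passage of a dot from one to the other.

\begin{lem}\label{lem-raise}
Suppose that the corners $\nw,\sw,\se$ of a cell are good for $\sigma$. Let $\theta$ be the vector that \eqref{eq-rule} produces from the values of $\nu^\sigma$ at these corners. Then $\nE$ is good if and only if $\theta_a=0$, and in that case $\nu^\sigma(\nE)=\theta$.
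\end{lem}

\begin{proof}
Write $\nu=\nu^\sigma$. We locate the dots in the column and the row of the cell, and we use Lemma~\ref{lem-fomin}(2).

\smallskip\noindent\textbf{Case 1:} the cell contains a dot.

Then $\lambda$ is the same at $\nw,\sw,\se$, and it gains a box in row $1$ at $\nE$. Likewise $\mu$ is the same at $\nw,\nE,\se$, and it gains a box in row $1$ at $\sw$. Hence $\nu(\nw)=\nu(\se)=\nu(\sw)+e_d$ and $\theta=\nu(\nw)+e_1$. Both conditions in the lemma amount to $a\ge2$, and then $\nu(\nE)=\theta$.

\smallskip\noindent\textbf{Case 2:} the dots lie below the cell and to its left.

Then $\mu$ is the same at all four corners, while $\lambda(\nw)$ and $\lambda(\se)$ add boxes to $\lambda(\sw)$ in rows $i,i'<a$. The rule for $\lambda$ coincides with \eqref{eq-rule}. Both conditions fail if $i=i'=a-1$, and both hold otherwise.

\smallskip\noindent\textbf{Case 3:} the dots lie above the cell and to its right.

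Then $\lambda$ is the same at all four corners and $\mu(\nE)\subset\mu(\sw)$, so $\nE$ is good. Let $\mu(\nw)$ and $\mu(\se)$ add boxes to $\mu(\nE)$ in rows $i$ and $i'$. If $i\ne i'$, then $\nu(\nw)$ and $\nu(\se)$ add different unit vectors to $\nu(\sw)$, and $\nu(\nE)$ adds both. If $i=i'$, then $\mu(\sw)=\mu(\nE)+e_i+e_{i+1}$. Thus $\nu(\nw)=\nu(\se)=\nu(\sw)+e_{d-i}$ and $\nu(\nE)=\nu(\sw)+e_{d-i}+e_{d-i+1}$. Either way, $\nu(\nE)=\theta$.

\smallskip\noindent\textbf{Case 4:} the dots lie below and to the right, or above and to the left.

By symmetry, assume the former. Then
\[
\lambda(\nw)=\lambda(\sw),\quad\lambda(\nE)=\lambda(\se),\quad\mu(\se)=\mu(\sw),\quad\mu(\nE)=\mu(\nw).
\]
So $\nE$ is good, $\nu(\nw)$ and $\nu(\se)$ add different unit vectors to $\nu(\sw)$, and $\nu(\nE)$ adds both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Let $\mathcal W$ be the set of pairs consisting of a cut and a neutral walk on it such that, at every valley, \eqref{eq-rule} produces a vector with nonzero $a$-th coordinate.

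By Lemmas~\ref{lem-cut} and~\ref{lem-good}, each $\sigma\in\Av_n(J_a\oplus J_b)$ has exactly one good cut none of whose valleys can be raised to a good point. Lemmas~\ref{lem-walk} and~\ref{lem-raise} therefore give a bijection from $\Av_n(J_a\oplus J_b)$ onto $\mathcal W$.

Now take a diagram, and put $\mathcal U=\{z:\nu_a(z)>0\}$ and $\mathcal D=\{z:\nu_a(z)<0\}$. Labels increase to the right and upwards, and they vanish at $(0,n)$ and $(n,0)$. So these sets satisfy the hypotheses of Lemma~\ref{lem-cut}. Since $d\ge2$, the vector $\nu(\nE)-\nu(\sw)$ is a sum of two \emph{distinct} unit vectors. Hence no cell has $\sw\in\mathcal D$ and $\nE\in\mathcal U$. It follows that the diagram restricts to an element of $\mathcal W$ on exactly one cut. By Lemma~\ref{lem-diagram}, this is a bijection from diagrams onto $\mathcal W$.

Finally, by Lemma~\ref{lem-diagram} again, diagrams correspond to walks on the cut formed by the top and right sides of the square. Such a walk is a pair of saturated chains of partitions with at most $d$ rows, running from $0$ to $\nu(n,n)$. This is the pair $(P,Q)$. The formula for $\lis$ follows from Lemmas~\ref{lem-walk} and~\ref{lem-diagram}. Every step of the construction commutes with reflection in the main diagonal, which inverts $\sigma$ and exchanges $P$ and $Q$.
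\end{proof}

We now turn to the hexagonal patterns. Call an entry of a $321$-avoiding permutation $\sigma$ \emph{upper} if a smaller entry follows it, and \emph{lower} otherwise. The upper entries $X_1,\dots,X_g$ increase from left to right, and so do the lower entries $Y_1,\dots,Y_h$. Let $p_i-1$ be the number of lower entries to the left of $X_i$, and let $q_i$ be the number of lower entries smaller than $X_i$. The sequences $p$ and $q$ are weakly increasing, and $1\le p_i\le q_i\le h$. Conversely, any such data come from a unique $\sigma\in\Av_{g+h}(321)$, in which $X_i$ has position $i+p_i-1$ and value $i+q_i$.

The \emph{inversion matrix} of $\sigma$ is the $g\times h$ matrix with a one at $(i,m)$ when $X_i$ and $Y_m$ form an inversion. We identify its $i$-th row with the interval $[p_i,q_i]$. For $H(u,v;j,j')$, this row is
\[
\bigl[\max\{1,\,i-u+j'+1\},\ \min\{v,\,v-j+i-1\}\bigr].
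\]

Call $\sigma$ \emph{connected} if it is nonempty and is not a direct sum of two nonempty permutations. Equivalently, its inversion graph is connected. For length at least two, this means that
\begin{equation}\label{eq-conn}
g\ge1,\qquad p_1=1,\qquad q_g=h,\qquad p_{i+1}\le q_i\quad(1\le i<g).
\end{equation}
Hexagonal patterns are connected.

Let $\pi$ be connected and of length at least two. Every entry of $\pi$ lies in an inversion, so an occurrence of $\pi$ sends upper entries to upper entries and lower entries to lower entries. Hence $\sigma$ contains $\pi$ if and only if the matrix of $\pi$ is a submatrix of the matrix of $\sigma$. Inverting $\pi$ transposes its matrix. Let $F_\pi(t)$ count the permutations avoiding $321$ and $\pi$, and let $K_\pi(t)$ count the connected ones. Then
\begin{equation}\label{eq-FK}
F_\pi=\frac1{1-K_\pi}.
\end{equation}

Fix $H=H(u,v;j,j')$, and put $\alpha=u-j-j'-1\ge0$ and $\beta=v-j-j'-1\ge0$.

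\begin{lem}\label{lem-crit}
A $321$-avoiding permutation contains $H$ if and only if there are $i,i'\in[g]$ and $m,m'\in[h]$ such that
\begin{enumerate}
\item $i'-i\ge\alpha$ and $m-m'\ge\beta$;
\item $q_1,\dots,q_i$ take at least $j+1$ distinct values that are at least $m$;
\item $p_{i'},\dots,p_g$ take at least $j'+1$ distinct values that are at most $m'$.
\end{enumerate}
\end{lem}

\begin{proof}
If $H$ occurs in rows $r_1<\dots<r_u$ and columns $c_1<\dots<c_v$, take $i=r_{j+1}$, $i'=r_{u-j'}$, $m=c_{v-j}$ and $m'=c_{j'+1}$.

Conversely, by decreasing $i'$ and $m$ we may assume that equality holds in (1). Choose rows $r_1<\dots<r_{j+1}=i$ with distinct right ends that are at least $m$. Choose rows $i'=r_{u-j'}<\dots<r_u$ with distinct left ends that are at most $m'$. Add all rows between $i$ and $i'$. As columns, take the left ends of $r_{u-j'},\dots,r_{u-1}$, the columns $m',\dots,m$, and the right ends of $r_2,\dots,r_{j+1}$. The resulting submatrix is that of $H$.
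\end{proof}

\begin{lem}\label{lem-shift}
If $H^+=H(u+1,v;j,j')$, then $F_{H^+}=1/(1-tF_H)$.
\end{lem}

\begin{proof}
Send a connected $\sigma$ of length $n\ge2$ to the permutation $\sigma^-$ with $h$ columns and with rows $[p_{i+1},q_i]$ for $1\le i<g$. By \eqref{eq-conn}, this is a bijection onto $\Av_{n-1}(321)$. Conditions (2) and (3) of Lemma~\ref{lem-crit} hold for $\sigma^-$ at $(i,i')$ exactly when they hold for $\sigma$ at $(i,i'+1)$. So $\sigma^-$ contains $H$ if and only if $\sigma$ contains $H^+$. Thus $K_{H^+}=tF_H$, and \eqref{eq-FK} applies.
\end{proof}

\begin{thm}\label{thm-hex}
If $H$ is hexagonal of length $k$, then $F_H=R_k$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-shift}, the claim for $H^+$ implies the claim for $H$. Since $H^{-1}=H(v,u;j',j)$, we may increase $v$ in the same way. So we may assume that $\alpha,\beta\ge2$.

The series $tR_{k-1}$ counts Dyck paths of height less than $k$ that return to the axis exactly once. Remove the first two steps of such a path. By \eqref{eq-FK}, it then suffices to match the connected avoiders of length $n\ge2$ with the \emph{admissible paths} of length $2n-2$. These have steps $\pm1$, go from $2$ to $0$, and stay in $[1,k-1]$ before their last point.

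\smallskip\noindent\textbf{Step 1:} a reading procedure.

Let $\rho,\rho',\kappa,\kappa'$ be integer functions that vanish at $1$ and have increments in $\{0,1\}$. For a vector $\mathbf x=(i,i',m,m')$ of positive integers, put
\[
A=i'-i,\qquad S=\rho(i)-\kappa(m),\qquad B=m-m',\qquad T=\kappa'(m')-\rho'(i'),
\]
and let $Z=A+B+2S+2T+2$. Call $\mathbf x$ \emph{low} if $(A,S,B,T)\le(1,-1,1,-1)$, and \emph{high} if $(A,S,B,T)\ge(\alpha,j,\beta,j')$. These two bounds are opposite corners of a box with sides of positive length. At these corners, $Z=0$ and $Z=k$ respectively.

A \emph{move} increases one coordinate of $\mathbf x$ by one, and thereby reads one increment $\xi\in\{0,1\}$:
\[
\begin{array}{c|c|c}
\text{coordinate}&\text{permitted when}&\text{effect}\\\hline
i&A>1,\ S<j&A-1,\ S+\xi\\
m&S>-1,\ B<\beta&S-\xi,\ B+1\\
m'&B>1,\ T<j'&B-1,\ T+\xi\\
i'&T>-1,\ A<\alpha&T-\xi,\ A+1
\end{array}
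\]
Start at $(1,1,1,1)$, where $Z=2$. Move $i'$ and then $m$; both moves are permitted. From then on, make the first permitted move in the table, and stop when there is none.

After the first two moves, $(A,S,B,T)$ lies in the box, and it stays there. Suppose that no move is permitted and that one of $A,S,B,T$ exceeds its minimum. Then the cyclically next one is at its maximum, so it also exceeds its minimum, and hence all four are at their maxima. The procedure therefore stops exactly when $Z=0$ or $Z=k$. Each move changes $Z$ by $\pm1$, and the sign determines $\xi$. So the sequence of values of $Z$ determines the whole run, and every admissible path arises from a run.

The procedure has the following property:
\begin{equation}\label{eq-nopass}
\text{if $\mathbf y$ is low or high, then $\mathbf x\le\mathbf y$ throughout the run.}
\end{equation}
Indeed, suppose that $\mathbf x\le\mathbf y$ and that the two vectors agree in the coordinate $i$. Then $A(\mathbf x)\le A(\mathbf y)$ and $S(\mathbf x)\ge S(\mathbf y)$. If $\mathbf y$ is low, then $A(\mathbf x)\le1$, and if $\mathbf y$ is high, then $S(\mathbf x)\ge j$. Either way, $i$ cannot move. The same argument applies to the other three rows of the table.

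\smallskip\noindent\textbf{Step 2:} from permutations to paths.

Let $\sigma$ be connected, with $g$ rows and $h$ columns. For $i\in[g]$ and $m\in[h]$, put
\begin{align*}
\rho(i)&=\#\{q_1,\dots,q_i\}-1,&\kappa(m)&=\#\{q_r:q_r<m\},\\
\rho'(i)&=\#\{p_1,\dots,p_i\}-1,&\kappa'(m)&=\#\{p_r:p_r\le m\}-1,
\end{align*}
where each set is counted without repetition. Then
\begin{equation}\label{eq-levels}
m\le q_i\iff\kappa(m)\le\rho(i),\qquad p_i\le m\iff\rho'(i)\le\kappa'(m).
\end{equation}
Also $\rho(g)=\kappa(h)$ and $\rho'(g)=\kappa'(h)$. Conversely, any four functions on $[g]$ and $[h]$ as in Step~1 that satisfy these two equalities come, through \eqref{eq-levels}, from unique weakly increasing sequences $p,q$ in $[h]$ with $p_1=1$ and $q_g=h$. By Lemma~\ref{lem-crit}, $\sigma$ contains $H$ if and only if some vector in $[g]^2\times[h]^2$ is high.

Extend the functions by $\kappa(h+1)=\kappa(h)+1$ and $\rho'(g+1)=\rho'(g)+1$. The vector $\mathbf y=(g,g+1,h+1,h)$ is low, so by \eqref{eq-nopass} the run stops at some $\mathbf x\le\mathbf y$.

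Suppose that $\sigma$ avoids $H$. A high vector has $S,T\ge0$, so a high $\mathbf x\le\mathbf y$ would lie in $[g]^2\times[h]^2$, which is impossible. Hence $\mathbf x=(i,i+1,m'+1,m')$ with $S=T=-1$. If $i<g$, then \eqref{eq-levels} gives $q_i\le m'<p_{i+1}$, contrary to \eqref{eq-conn}. So $i=g$, and $S=-1$ then forces $m'=h$. The run thus ends at $\mathbf y$ after $2(g+h)-2$ moves, and $Z$ traces an admissible path.

\smallskip\noindent\textbf{Step 3:} from paths to permutations.

An admissible path of length $2n-2$ determines a run that ends at some $\mathbf y=(g,g+1,h+1,h)$ with $g+h=n$. It also determines the four functions up to the corresponding arguments. By \eqref{eq-nopass}, no other vector $\mathbf x\le\mathbf y$ is low or high.

Since $(g,g+1,h,h)$ is not low, we have $\rho(g)=\kappa(h)=\kappa(h+1)-1$. Since $(g,g,h+1,h)$ is not low, we have $\kappa'(h)=\rho'(g)=\rho'(g+1)-1$. So \eqref{eq-levels} defines sequences $p$ and $q$. If $p_{i+1}>q_i$ for some $i<g$, then $(i,i+1,q_i+1,q_i)$ would be low. Hence $p$ and $q$ describe a connected permutation. It avoids $H$, because no vector $\mathbf x\le\mathbf y$ is high. This construction is inverse to that of Step~2.
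\end{proof}

\section{Non-Wilf-equivalence of the non-hexagonal patterns}\label{S3}

We count the $321$-avoiding permutations that contain $\pi$ and have one or two more entries. The corresponding count among all permutations is due to Ray and West \cite{RW}.

Let $\pi$ be connected and of length $k\ge2$, with rows $[p_i,q_i]$ for $i\in[u]$ and with $v$ columns. Let $\gamma_n(\pi)$ be the number of connected permutations in $\Av_n(321)$ that contain $\pi$. Put
\[
\delta_{\mathrm r}(\pi)=\sum_{i=1}^{u-1}(p_{i+1}-p_i)(q_{i+1}-q_i),\qquad
\delta(\pi)=\delta_{\mathrm r}(\pi)+\delta_{\mathrm r}(\pi^{-1}).
\]

\begin{lem}\label{lem-one}
We have $\gamma_{k+1}(\pi)=2k-2+\delta(\pi)$.
\end{lem}

\begin{proof}
Order intervals by comparing both endpoints. A connected extension by one row is determined by the new row, which may be any nonempty interval comparable with all rows of $\pi$. These intervals fill the boxes between consecutive terms of
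\[
[1,1],\ [p_1,q_1],\ \dots,\ [p_u,q_u],\ [v,v].
\]
By \eqref{eq-conn}, all intervals in these boxes are nonempty, and the first and last boxes are segments. A box with sides $x$ and $y$ has $x+y+xy$ elements besides its least one. The total is therefore $1+(2v-2)+\delta_{\mathrm r}(\pi)$. Now add the corresponding count for columns.
\end{proof}

\begin{lem}\label{lem-sum}
Let $e(\pi)$ be the number of permutations in $\Av_{k+1}(321)$ that contain a given $\pi\in\Av_k(321)$, where $k\ge1$. Then $e(\pi)\ge2k$, and the inequality is strict if $\pi$ is not connected.
\end{lem}

\begin{proof}
We have $e(1)=2$. For connected $\pi$ with $k\ge2$, the disconnected extensions are $1\oplus\pi$ and $\pi\oplus1$, so $e(\pi)=2k+\delta(\pi)$.

Now let $\pi=\pi'\oplus\pi''$, where $\pi'$ has length $r$. Extending one of the two summands gives $e(\pi')+e(\pi'')-1$ permutations, because only $\pi'\oplus1\oplus\pi''$ arises in both ways. We may also insert a new entry so that it has position $r$ and value $r+2$. It forms inversions only with the last entry of $\pi'$ and the least entry of $\pi''$, so no $321$ is created. Symmetrically, we may insert an entry with position $r+2$ and value $r$.

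These two extensions are distinct, and neither splits as a direct sum after position $r$ or $r+1$. Hence $e(\pi)\ge e(\pi')+e(\pi'')+1$, and induction completes the proof.
\end{proof}

It remains to treat connected patterns with $\delta(\pi)=0$. Note that the hexagonal patterns are exactly those among them whose matrix is constant along diagonals. Indeed, such a matrix is determined by the length $v-j$ of its first row and the length $u-j'$ of its first column. The conditions $\delta_{\mathrm r}(\pi)=0$ and $\delta_{\mathrm r}(\pi^{-1})=0$ then read $j+j'<u$ and $j+j'<v$.

Let $\sigma$ be a connected $321$-avoiding permutation with $u+1$ rows and $v+1$ columns. Call $(r,c)$ a \emph{deletion} if removing row $r$ and column $c$ leaves the matrix of $\pi$. A deletion is \emph{final} if neither $(r+1,c)$ nor $(r,c+1)$ is a deletion. If $\sigma$ contains $\pi$, then it has a final deletion.

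\begin{lem}\label{lem-triples}
If $\delta(\pi)=0$, then there are exactly $4uv-1$ triples $(\sigma,r,c)$ in which $(r,c)$ is a final deletion of $\sigma$.
\end{lem}

\begin{proof}
List the entries of $\pi$ by value and by position, obtaining two words. The \emph{value word} starts with $Y_1$, and the \emph{position word} starts with $X_1$. A triple is obtained by inserting a new upper entry $X^*$ and a new lower entry $Y^*$ into both words.

The \emph{trace} of the new row is its restriction to the old columns, and the trace of the new column is defined likewise. Finality means that the new row follows all old rows equal to its trace, and similarly for the new column. Let $f$ be the sum of the lengths of the first and last rows of $\pi$, and let $f'$ be the same sum for columns.

\smallskip\noindent\textbf{Case 1:} both traces are nonempty.

As in Lemma~\ref{lem-one}, there are $2v-1$ choices for the trace $[x,y]$ of the row, and $2u-1$ choices for the trace of the column. The trace $[x,y]$ determines the number $i$ of old rows before the new row. So it determines the gap of each word into which $X^*$ falls: this gap follows $i$ old upper entries, and it follows $y$ old lower entries in the value word and $x-1$ in the position word. The same holds for $Y^*$.

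A pair of traces therefore determines $\sigma$, unless $X^*$ and $Y^*$ fall into the same gap of a word, in which case they may come in either order. All these choices give valid triples, because $\sigma$ is a union of two increasing sequences and both new entries form inversions with old entries. The new entries cannot share a gap in both words. Indeed, $Y^*$ follows equally many old lower entries in the two words, whereas $y\ne x-1$. So we must count the pairs of traces that share a gap.

Since $\delta(\pi)=0$, only one of the two words can have old lower entries between $X_i$ and $X_{i+1}$. This also holds before $X_1$ and after $X_u$. By finality, the gap of $X^*$ directly precedes an old lower entry in exactly one word, which we call its \emph{main word}. In the other word, every old entry adjacent to its gap is upper. Conversely, each gap that directly precedes a lower entry is the main gap of $X^*$ for exactly one trace, except for the gap at the start of the value word. Symmetric statements hold for $Y^*$, the exception being the gap at the start of the position word.

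It follows that a shared gap lies in the main word of exactly one of $X^*$ and $Y^*$. Suppose that it lies in the main word of $Y^*$, and fix the trace of the row. If $0<i<u$, the other gap of $X^*$ lies between $X_i$ and $X_{i+1}$, and it is the main gap of $Y^*$ for exactly one trace. If $i=0$ or $i=u$, that gap is at the start of the position word or at the end of the value word, and no trace works.

There are $q_1-1$ traces with $i=0$ and $v-p_u+1$ traces with $i=u$. So we get $2v-f$ pairs. Symmetrically, $2u-f'$ pairs share a gap in the main word of $X^*$. Case~1 thus contributes
\[
(2u-1)(2v-1)+(2v-f)+(2u-f')=4uv+1-f-f'.
\]

\smallskip\noindent\textbf{Case 2:} one trace is empty.

Since $\sigma$ is connected, the other trace is nonempty. Suppose that the row has empty trace, so that it meets only the new column. It cannot lie between two old rows, since these share an old column.

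If it is the first row, then the new column is the first column. Its trace is a nonempty initial segment of the first old column, and the segment is proper by finality. If it is the last row, then the new column is last, and its trace is any nonempty final segment of the last old column. This gives $f'-1$ triples. Symmetrically, there are $f-1$ triples in which the column has empty trace.

The two cases add up to $4uv-1$.
\end{proof}

\begin{lem}\label{lem-ring}
Let $k\ge3$ and $\delta(\pi)=0$. If $\pi$ is not hexagonal, then no $\sigma$ has two final deletions. If $\pi$ is hexagonal, then exactly one $\sigma$ has more than one final deletion, and it has two.
\end{lem}

\begin{proof}
If $(r,c)$ and $(r',c)$ are deletions with $r<r'$, then rows $r,\dots,r'$ agree outside column $c$, so $(r,c)$ is not final. The same holds with rows and columns exchanged.

The entrywise minimum of two occurrences of $\pi$ is again an occurrence, as observed in \cite{AABRSW}. This is because, in each of the two words, the minimum of two increasing maps is increasing. So the coordinatewise maximum of two deletions is a deletion. Consequently, two distinct final deletions can be labelled $(r,c)$ and $(r',c')$ with $r<r'$ and $c<c'$.

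Compare the two copies of $\pi$ in the matrix $M$ of $\sigma$. The rows $r,\dots,r'$ agree outside the columns $[c,c']$. The columns $c,\dots,c'$ agree outside the rows $[r,r']$. Finally,
\[
M(i+1,m+1)=M(i,m)\qquad(r\le i<r',\ c\le m<c').
\]
As $(r,c)$ is final, rows $r$ and $r+1$ differ in some column $m$ with $c<m\le c'$. Thus $M(r,m)\ne M(r,m-1)$, and row $r$ is not constant on $[c,c']$. Likewise, column $c$ is not constant on $[r,r']$.

Both of these segments contain a one, so $M(r,c)=1$ by the monotonicity of the ends of the rows. Both also contain a zero, so $M(r,c')=M(r',c)=0$. In other words, row $r$ ends before column $c'$, and row $r'$ starts after column $c$.

It follows that the rows $r,\dots,r'$ vanish outside $[c,c']$. The rows above $r$ vanish in column $c'$, and the rows below $r'$ vanish in column $c$, so all of them vanish on $[c,c']$. Since $\sigma$ is connected, we conclude that $(r,c)=(1,1)$ and $(r',c')=(u+1,v+1)$. Hence $M$ is constant along diagonals, and so $\pi$ is hexagonal. Moreover, $M$ is determined by $\pi$, because its two remaining corner entries are zero.

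Conversely, let $\pi=H(u,v;j,j')$. Let $M$ be the $(u+1)\times(v+1)$ matrix with ones on the same diagonals as the matrix of $\pi$. Since $k\ge3$, there are at least two such diagonals, and $M$ satisfies \eqref{eq-conn}. Its first two rows differ in column $v-j+1>1$, and its first two columns differ in row $u-j'+1>1$. So both $(1,1)$ and $(u+1,v+1)$ are final deletions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Hexagonal patterns have generating function $R_k$ by Theorem~\ref{thm-hex}, and they satisfy $e(\pi)=2k$. All patterns in $\Av_k(321)$ give the same counts for $n\le k$. If $\pi$ is not connected, or if $\delta(\pi)>0$, then $e(\pi)>2k$ by Lemmas~\ref{lem-one} and~\ref{lem-sum}. In these cases $s_{k+1}(321,\pi)$ is too small.

Let $\pi$ be connected with $\delta(\pi)=0$. The $2v-1$ possible new rows then form a chain, so there are $\binom{2v}2$ connected extensions by two rows. Similarly, there are $\binom{2u}2$ connected extensions by two columns. Put $\varepsilon=1$ if $\pi$ is hexagonal, and $\varepsilon=0$ otherwise. By Lemmas~\ref{lem-triples} and~\ref{lem-ring},
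\[
\gamma_{k+2}(\pi)=\binom{2u}2+\binom{2v}2+4uv-1-\varepsilon=2k^2-k-1-\varepsilon .
\]
So if $\pi$ is not hexagonal, then $K_\pi$ agrees with the hexagonal series up to $t^{k+1}$, and its next coefficient is smaller by one. By \eqref{eq-FK}, the same is true of $F_\pi$.
\end{proof}

\section{The distribution of the longest increasing subsequence}\label{S4}

It remains to count the pairs of cylindric tableaux. We use the classical determinantal eigenfunctions for non-colliding walks on a circle; see, for example, \cite{Gra}.

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Put $N=d+L$, and let $f^\lambda$ be the number of standard tableaux of shape $\lambda\in\Lambda_L$ and width at most $L$. By Theorem~\ref{thm-A},
\[
s_n(I_{L+1},J_a\oplus J_b)=\sum_{|\lambda|=n}(f^\lambda)^2 .
\]
For $\lambda\in\Lambda_L$, put $x_s=\lambda_s+d-s$, so that $x_1>\dots>x_d>x_1-N$. For a set $S=\{z_1,\dots,z_d\}$ of $N$-th roots of unity, put $\psi_S(\lambda)=\det(z_r^{x_s})_{r,s}$.

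We have $\sum_s\psi_S(\lambda+e_s)=(z_1+\dots+z_d)\psi_S(\lambda)$. The terms with $\lambda+e_s\notin\Lambda_L$ vanish, because their determinants have two equal columns. By induction on $n$,
\begin{equation}\label{eq-eigen}
\sum_{|\lambda|=n}f^\lambda\psi_S(\lambda)=(z_1+\dots+z_d)^n\,\psi_S(0).
\end{equation}

The $x_s$ are distinct modulo $N$. Their set of residues determines them up to iterating the shift $(x_1,\dots,x_d)\mapsto(x_d+N,x_1,\dots,x_{d-1})$ and its inverse, and this shift changes $|\lambda|$. So for $|\lambda|=|\lambda'|$, the Cauchy--Binet formula gives
\[
\sum_S\psi_S(\lambda)\overline{\psi_S(\lambda')}=\det\Bigl(\sum_{z^N=1}z^{x_s-x'_{s'}}\Bigr)_{s,s'}=\begin{cases}N^d,&\lambda=\lambda',\\0,&\lambda\ne\lambda'.\end{cases}
\]
Summing the squared modulus of \eqref{eq-eigen} over $S$, we obtain
\begin{equation}\label{eq-vander}
\sum_{|\lambda|=n}(f^\lambda)^2=N^{-d}\sum_S|z_1+\dots+z_d|^{2n}\prod_{r<s}|z_r-z_s|^2 .
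\end{equation}
The product of the distances from one $N$-th root of unity to all the others is $N$. Applying this to each $z\in S$ turns \eqref{eq-vander} into \eqref{eq-formula}.

Replacing $S$ by its complement in \eqref{eq-formula} shows that $c_n(d,L)=c_n(L,d)$. Conversely, the least $n$ with $c_n(d,L)<n!$ is $\min\{d,L\}+1$. So for two Wilf-equivalent pairs we may assume that $d=d'$. If $L<L'$, then the one-row tableau with $L+1$ boxes shows that $c_{L+1}(d,L)<c_{L+1}(d,L')$. Hence $L=L'$.
\end{proof}

\begin{cor}
Let $a,b,L\ge1$ and $d=a+b-1\ge2$. The class avoiding $I_{L+1}$ and $J_a\oplus J_b$ has a rational generating function, and its growth rate is
\[
\sin^2\frac{\pi d}{d+L}\Big/\sin^2\frac{\pi}{d+L}.
\]
It contains $\sum_{|\lambda|=n}f^\lambda$ involutions of length $n$. In particular, the distribution of $\lis$ on the involutions avoiding $J_a\oplus J_b$ depends only on $a+b$.
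\end{cor}

\begin{proof}
Formula \eqref{eq-formula} is a finite sum of geometric sequences with positive coefficients. Projecting onto the direction of $\sum_{z\in S}z$ shows that the modulus of this sum is maximized by $d$ consecutive roots. Involutions correspond to the pairs with $P=Q$ in Theorem~\ref{thm-A}.
\end{proof}

Finally, we determine the limit law of $\lis$. For $d=2$ it is due to Deutsch, Hildebrand and Wilf \cite{DHW}. The case $a=b=2$ concerns the vexillary permutations. For $y\in\mathbb R^{d-1}$, set $y_d=0$ and
\[
G(y)=\prod_{r<s}(y_r-y_s)^2\,\exp\Bigl(-\frac1{d^2}\sum_{r<s}(y_r-y_s)^2\Bigr),
\]
where $r$ and $s$ range over $[d]$.

\begin{thm}
Let $a,b\ge1$ and $d=a+b-1\ge2$, and let $\sigma$ be uniform in $\Av_n(J_a\oplus J_b)$. For every $x>0$,
\[
\lim_{n\to\infty}\Pr\bigl(\lis(\sigma)\le x\sqrt n\bigr)=\frac{(2\pi/x)^{d-1}\sum_{m\in\mathbb Z^{d-1}}G(2\pi m/x)}{\int_{\mathbb R^{d-1}}G(y)\,dy}.
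\]
\end{thm}

\begin{proof}
The probability is $c_n(d,\lfloor x\sqrt n\rfloor)/c_n(d,n)$. In \eqref{eq-vander}, sum over ordered tuples and rotate so that $z_d=1$. Write $z_r=\exp(\mathrm i\,y_r/\sqrt n)$ with $|y_r|\le\pi\sqrt n$. Then $y$ runs over a portion of the lattice of mesh $\eta=2\pi\sqrt n/N$, and
\[
d!\,(2\pi)^{d-1}\,n^{(d^2-1)/2}\,d^{-2n}\,c_n(d,L)=\eta^{d-1}\sum_yG_n(y),
\]
where
\[
G_n(y)=\Bigl(1-\frac1{d^2}\sum_{r<s}|z_r-z_s|^2\Bigr)^n\prod_{r<s}n|z_r-z_s|^2 .
\]
We have $G_n\to G$ uniformly on compact sets. Also $n|z_r-z_s|^2\le(y_r-y_s)^2$ and $n|z_r-z_d|^2\ge4y_r^2/\pi^2$. So $G_n$ is bounded by a fixed polynomial times a fixed Gaussian.

For $L=\lfloor x\sqrt n\rfloor$ we have $\eta\to2\pi/x$, and for $L=n$ we have $\eta\to0$. By dominated convergence, the right-hand side tends to the numerator in the theorem in the first case, and to the denominator in the second.
\end{proof}

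\end{document}
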